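\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\sf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Convergence of Monte Carlo Simulations with Time-Dependent Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Monte Carlo simulations with arbitrarily time-dependent rates,
on any state space and without detailed balance. If each step has a bounded
number of slow modes, the worst-case progress towards equilibrium is
comparable to the smallest flow across a moving set of states, with constants
independent of the numbers of states and steps. This gives a necessary and
sufficient condition for convergence. We also show when irreducibility is
enough for time averages to converge.
\end{abstract}

\maketitle

A Monte Carlo algorithm is useful only if it brings the system to the desired
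distribution. For a finite number of states, Narayan and Young~\cite{NY} gave
two elementary arguments that it does. One shows that a quadratic measure of
the deviation from equilibrium cannot increase. The other shows that an
algorithm with the correct stationary distribution converges if and only if
any two states have a common descendant at some common time. Neither gives a
rate. For fixed transition rates, criteria of this kind are now known on
general state spaces~\cite{SS}. With time-dependent rates, common descendants
are not enough: a single spin which flips with probability $4^{-t}$ at step
$t$ never forgets its initial value. Multiplying the second singular values
of the steps gives an upper bound on the deviation~\cite{spectral}, but the
bound is empty if each step conserves some quantity, even a different one
each time. The exact criterion follows from the decomposition-separation
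theorem of Blackwell, Cohn and Sonin~\cite{DS,Sonin,BM}. Touri and
Nedi\'c~\cite{TN} proved it, with a rate, for a uniform stationary
distribution. These last results require a finite number of states, and the
rate deteriorates as that number grows. In statistical physics it is
exponentially large or infinite.

In this paper we replace the number of states by the number of slow modes of
a single step. We obtain (i) upper and lower bounds on the progress made in
$N$ steps, which match up to a factor independent of $N$ and of the size of
the system, and (ii) a necessary and sufficient condition for convergence,
together with the limiting form of the distribution when the condition fails.
To our knowledge both are new at this level of generality; their relation to
earlier work is discussed after the proofs. At the end we answer the question
about time averages which was left open in Ref.~\cite{NY}.

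The states may form any measurable space. At step $t=1,2,\ldots$ the system
moves from $x$ to $y$ with probability $w_t(x,dy)$. These rates are fixed in
advance, and each has the desired distribution $\pi$ as a stationary
distribution. We do not assume detailed balance, or that the system has any
chance of staying where it is. Initial distributions are taken to have a
density with respect to $\pi$, which is no restriction if the states are
countable and all have positive weight.

Let $X_0,X_1,\ldots$ be a run of the algorithm started {\em in equilibrium}.
The symbols $\Pr$ and $\E$ always refer to this run, and norms and inner
products are those of $L^2(\pi)$. Write the distribution in an arbitrary run
as $P(t)=(1+v_t)\pi$. The master equation is then $v_t=\Gamma_t v_{t-1}$,
where
\begin{equation}
(\Gamma_t f)(X_t)=\E[f(X_{t-1})\,|\,X_t].
\end{equation}
A conditional expectation is an orthogonal projection, so for any $f$ and $g$
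\begin{equation}
\|f\|^2-\|\Gamma_t f\|^2\le \E[f(X_{t-1})-g(X_t)]^2,
\label{loss}
\end{equation}
with equality for $g=\Gamma_t f$. Put $M_t=v_t(X_t)$. The Markov property
gives $M_t=\E[M_s|X_t]$ for $s\le t$. The two measures of deviation used in
Ref.~\cite{NY} are $G(t)=\E M_t^2$ and $L(t)=\E|M_t|$. Neither can increase,
and
\begin{equation}
G(s)-G(t)=\E(M_s-M_t)^2 .
\label{pyth}
\end{equation}
The fractional progress guaranteed after $N$ steps is
\begin{equation}
\kappa_N=\inf\frac{G(0)-G(N)}{G(0)},
\end{equation}
where the infimum is over initial distributions with $0<G(0)<\infty$.

Fix an integer $k\ge1$. For each $t$, choose $\gamma_t\in[0,1]$ and $k$
functions, the ``slow modes'' of step $t$, such that
\begin{equation}
\|\Gamma_t f\|^2\le(1-\gamma_t)\|f\|^2
\label{slow}
\end{equation}
for every $f$ orthogonal to them. Equivalently, the $(k+1)$th singular value
of $\Gamma_t$ is at most $\sqrt{1-\gamma_t}$. This is not yet an assumption,
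since $\gamma_t=0$ is always allowed. The slow modes need not relax at all,
and those of different steps need not be related.

A {\em moving set} is a sequence $S_0,S_1,\ldots$ of measurable sets of
states. Its flow at step $t$ is the equilibrium probability of entering or
leaving it,
\begin{equation}
F_t=\Pr[\one_{S_{t-1}}(X_{t-1})\ne\one_{S_t}(X_t)].
\end{equation}
Note that $|\pi(S_t)-\pi(S_{t-1})|\le F_t$. Define
\begin{equation}
h_N=\inf\sum_{t=1}^N\frac{F_t}{\pi(S_0)},\qquad
\tilde h_N=\inf\sum_{t=1}^N\frac{\sqrt{\gamma_t}\,F_t}{\pi(S_0)},
\end{equation}
where both infima are over moving sets with $0<\pi(S_0)\le1/2$. We shall prove
that, for every algorithm and every $N$,
\begin{equation}
\frac{\tilde h_N}{C_k}\le\kappa_N\le 2h_N,\qquad C_k=10^5(k+1)^2\,4^k .
\label{main}
\end{equation}

The upper bound is straightforward. Take $v_0=\one_{S_0}-\pi(S_0)$, for which
$G(0)\ge\pi(S_0)/2$. Since $M_N$ is the best approximation to $M_0$ by a
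function of $X_N$,
\[
G(0)-G(N)\le\E[\one_{S_0}(X_0)-\one_{S_N}(X_N)]^2\le\sum_{t=1}^N F_t .
\]

For the lower bound we must construct a moving set from a deviation which
decays slowly. We begin by dividing the decrease of $G$ among the possible
values of $v_t$. Let $[x,y]$ denote the interval between $x$ and $y$, in
either order. For an interval $I$ of length $|I|$, put
\begin{equation}
D_t(I)=\E\int_{I\cap[M_{t-1},M_t]}2|M_{t-1}-z|\,dz .
\label{defD}
\end{equation}
This is additive in $I$, and for the whole line it equals $G(t-1)-G(t)$. If
$\Psi''=2\cdot\one_I$, Taylor's formula gives
\[
\Psi(x)-\Psi(y)=\Psi'(y)(x-y)+\int_{I\cap[x,y]}2|x-z|\,dz ,
\]
and the integral is at least $|I\cap[x,y]|^2$. Set $x=M_s$ and $y=M_t$ with
$s<t$, so that the linear term has mean zero. Taking $s=t-1$ shows that
$D_t(I)=\E\Psi(M_{t-1})-\E\Psi(M_t)$. This telescopes, so for general $s$
\begin{equation}
\E\,|I\cap[M_s,M_t]|^2\le\sum_{u=s+1}^t D_u(I).
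\label{local}
\end{equation}
In particular, if $\phi$ vanishes outside $I$ and has Lipschitz constant
$\Lambda$, then $\E[\phi(M_s)-\phi(M_t)]^2$ is at most $\Lambda^2$ times the
right hand side.

The slow modes enter through one observation. Let $\phi_1,\ldots,\phi_{k+1}$
be continuous, piecewise linear functions which vanish outside $I$ and have
slopes at most $\Lambda$ in magnitude. Suppose that no two are non-zero at the
same point. Then
\begin{equation}
\gamma_t\min_j\E\,\phi_j(M_{t-1})^2\le\Lambda^2D_t(I).
\label{bumps}
\end{equation}
To see this, choose $\phi=\sum_jc_j\phi_j$, with $\max_j|c_j|=1$, such that
$f=\phi(v_{t-1})$ is orthogonal to the $k$ slow modes. This is possible
because there are $k+1$ coefficients. The function $\phi$ has Lipschitz
constant $\Lambda$, and $\|f\|^2$ is at least the minimum in \eq{bumps}. Now
apply Eqs.~(\ref{slow}), (\ref{loss}) and (\ref{local}) with $g=\phi(v_t)$.

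The heart of the proof is the following statement. {\em For any square
integrable $v_0$, any closed interval $I$ with $0<|I|<\infty$, and any
$N\le\infty$, there are thresholds $\theta_t\in I$ such that the moving set
$S_t=\{v_t>\theta_t\}$ obeys}
\begin{equation}
\sum_{t=1}^N\sqrt{\gamma_t}\,F_t\le\frac{A_k}{|I|^2}\sum_{t=1}^ND_t(I),
\label{barrier}
\end{equation}
{\em where $A_k=3400(k+1)^24^k$.} The idea is to keep the threshold in a
region of little probability, and to move it only when the move can be paid
for by an earlier decrease of $G$.

Let $\eta=1/(3k+3)$ and $b=k/(2k+2)$, so that $3\eta+2b=1$ and
$\eta\le b<1/2$. Cut $I$ into five consecutive pieces of relative lengths
$\eta,b,\eta,b,\eta$, and call the second and fourth its children. Cut each
child in the same way, and continue down to generation $k+1$, counting $I$ as
generation 0. For each child $K$, let $\tau_K$ be the trapezoidal function
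which equals 1 on $K$, falls linearly to 0 across the two adjacent pieces, and
is 0 elsewhere. It vanishes on the sibling of $K$ and outside the parent of
$K$. In generation $j$ its slope is $\Lambda_j=1/(\eta b^{j-1}|I|)$. With
$\Lambda=\Lambda_{k+1}$, we have
\begin{equation}
\Lambda\le\frac{3e(k+1)2^k}{|I|},\qquad
\sum_{j=1}^{k+1}\Lambda_j^2\le\frac43\Lambda^2 .
\label{slopes}
\end{equation}
Define the weight of $K$ at time $t$ to be
\[
m_t(K)=[\E\,\tau_K(M_t)^2]^{1/2}.
\]

Every interval in generations $0,\ldots,k$ carries a pointer to one of its
children. At time 0 it points to a child of least weight. At each later time
it flips if and only if the child it points to has more than twice the weight
of the other. After this update, the indicated child therefore has at most
twice the weight of its sibling. Following the pointers at time $t$ leads
through intervals $I\supset J_1\supset\cdots\supset J_{k+1}$, the last of
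which we call $K_t$. We set
\begin{equation}
\theta_t=\min K_t+U|K_t| ,
\end{equation}
where $U\in[0,1]$ is the same at all times and will be chosen below. Clearly
$F_t\le F_t'+F_t''$, where
\begin{align*}
F_t'&=\Pr[\one\{M_{t-1}>\theta_{t-1}\}\ne\one\{M_t>\theta_{t-1}\}],\\
F_t''&=\Pr[\one\{M_t>\theta_{t-1}\}\ne\one\{M_t>\theta_t\}].
\end{align*}

Consider first $F_t''$, the cost of moving the threshold. Suppose that the
pointer of an interval $J$ flips at time $t$ from $A$ to $B$, and that these
children are in generation $j$. Let $s$ be the time of its previous flip, or 0
if there was none. Then $m_s(A)\le m_s(B)$ and $m_t(A)>2m_t(B)$. The triangle
inequality and \eq{local} give
\begin{align*}
m_t(A)-m_t(B)&\le[m_t(A)-m_s(A)]\\
&\quad+[m_s(B)-m_t(B)]\\
&\le2\Lambda_j\Big[\sum_{u=s+1}^tD_u(J)\Big]^{1/2}.
\end{align*}
Let $H_J$ be the smallest interval containing $A$ and $B$. On it,
$\tau_A+\tau_B=1$. Also $m_t(A)+m_t(B)\le3[m_t(A)-m_t(B)]$, so
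\begin{equation}
\Pr[M_t\in H_J]\le36\Lambda_j^2\sum_{u=s+1}^tD_u(J).
\label{flip}
\end{equation}
Now $F_t''=0$ unless $K_t\ne K_{t-1}$. In that case the two chains of pointers
separate at some $J$ whose pointer has just flipped. Both thresholds lie in
$H_J$, so \eq{flip} bounds $F_t''$. Successive flips of one pointer use
disjoint ranges of $u$, and the intervals of one generation are disjoint.
Summing over all flips and using \eq{slopes}, we obtain for every $U$
\begin{equation}
\sum_{t=1}^NF_t''\le48\Lambda^2\sum_{t=1}^ND_t(I).
\label{moving}
\end{equation}

Next consider $F_t'$. Let $J_1,\ldots,J_{k+1}=K$ be the chain at time $t-1$,
and let $J_j'$ be the sibling of $J_j$. Since $\tau_K\le\tau_{J_j}$, we have
$m_{t-1}(K)\le2m_{t-1}(J_j')$ for every $j$. The function $\tau_{J_j'}$
vanishes on $J_j$, while for $i>j$ the function $\tau_{J_i'}$ vanishes outside
$J_j$. We may thus apply \eq{bumps} to the $k+1$ siblings, with the result
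\begin{equation}
\sqrt{\gamma_t}\;m_{t-1}(K)\le2\Lambda\sqrt{D_t(I)} .
\label{light}
\end{equation}
The average of $F_t'$ over a uniformly distributed $U$ is
$\overline{F_t'}=\E|K\cap[M_{t-1},M_t]|/|K|$, and $1/|K|\le\Lambda$ because
$\eta\le b$. For $z\in K$ and any $x$ we have $1\le\tau_K(x)+\Lambda|x-z|$.
Put $x=M_{t-1}$ and integrate over $z\in K\cap[M_{t-1},M_t]$. The
Cauchy-Schwarz inequality and Eqs.~(\ref{defD}) and (\ref{local}) then give
\[
\overline{F_t'}\le\Lambda\,m_{t-1}(K)\sqrt{D_t(I)}+\tfrac12\Lambda^2D_t(I).
\]
By \eq{light}, $\sqrt{\gamma_t}\,\overline{F_t'}\le\frac52\Lambda^2D_t(I)$.
We sum over $t$, choose a value of $U$ which does no worse than the average,
and add \eq{moving}. Since $50.5\times9e^2<3400$, this proves \eq{barrier}.

It remains to choose $I$. Let $\mu$ be a median of $M_0$. Since $\E M_0=0$, we
have $\E(M_0-\mu)^2\ge G(0)$. Changing the sign of $v_0$ if necessary, we may
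suppose that $\E(M_0-\mu)_+^2\ge G(0)/2$, where $y_+=\max(y,0)$. Apply
\eq{barrier} to $I_j=[\mu+2^j,\mu+2^{j+1}]$ for each integer $j$. The
resulting set has $\Pr[M_0-\mu>2^{j+1}]\le\pi(S_0)\le1/2$, so
\[
\tilde h_N\,4^j\Pr[M_0-\mu>2^{j+1}]\le A_k\sum_{t=1}^ND_t(I_j).
\]
For $y>0$, the sum of $4^j$ over all $j$ with $2^{j+1}<y$ is at least
$y^2/12$. Summing over $j$ therefore yields
\begin{equation}
\tilde h_N\,G(0)/24\le A_k[G(0)-G(N)].
\end{equation}
As $24A_k<C_k$, the proof of \eq{main} is complete.

Equation~(\ref{main}) is our central result. If $\gamma_t\ge\gamma>0$ at every
step, it says that
\begin{equation}
\frac{\sqrt\gamma}{C_k}\,h_N\le\kappa_N\le2h_N .
\label{uniform}
\end{equation}
Thus a moving set with little flow across it is the only obstacle to
equilibration. The relation is {\em linear}, and no error accumulates with
$N$. If a long run is divided into blocks, each with $h_N\ge h$, then $G$
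falls by at least a factor $\exp(-\sqrt\gamma\,h/C_k)$ in each block.

The condition $\gamma_t\ge\gamma$ is mild. With $n$ states one may always take
$k=n$ and $\gamma=1$, but $k$ can be far smaller. For sequential updating one
should count a sweep, or several sweeps, as one step. If a step equilibrates
the system within each of several phases, then $k$ is the number of phases,
however large the system. For continuous variables, suppose that
$w_t(x,dy)\ge p_t(x,y)\pi(dy)$ with $p_t\ge0$, and that for some constants
$a>0$ and $B$
\[
\int p_t(x,y)\,\pi(dy)\ge a,\qquad\iint p_t^2\,d\pi\,d\pi\le B
\]
for all $x$ and $t$. The part of $\Gamma_t$ given by $p_t$ has $(k+1)$th
singular value at most $\sqrt{B/(k+1)}$. The remainder, which may include
rejected Metropolis moves, has norm at most $\sqrt{1-a}$ by the Cauchy-Schwarz
inequality. Hence $k=\lceil16B/a^2\rceil$ and $\gamma=a/4$ will do, even if
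every step is reducible.

The factor $\sqrt{\gamma_t}$ cannot be improved. Consider a particle on a
circle of unit length, with $\pi$ uniform. At step $t$ it is displaced
uniformly within $[-\delta_t,\delta_t]$, where $1/\delta_t\ge3$ is an integer.
The eigenvalues are $\sin x/x$ with $x=2\pi j\delta_t$ and $j$ an integer.
From $1-x^2/3\le(\sin x/x)^2\le1/(1+x^2/3)$, we may take $k=1$ and
$\gamma_t=\delta_t^2$, while the mode $j=1$ shows that
$\kappa_N\le14\sum_{t\le N}\delta_t^2$. On the other hand, every moving set
obeys~\cite{circle}
\begin{equation}
F_t\ge\tfrac12\delta_t\,q_{t-1}(1-q_{t-1}),\qquad q_t=\pi(S_t).
\label{iso}
\end{equation}
Take $\delta_t=\delta$ and $N=1/\delta$. If the total flow is less than
$q_0/2$, where $q_0\le1/2$, then $q_t$ stays in $[q_0/2,3/4]$, and \eq{iso}
makes the total flow at least $q_0/16$. So $h_N\ge1/16$, whereas
$\kappa_N\le14\sqrt\gamma$. The lower bound in \eq{uniform} is attained up to
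a constant, and no positive lower bound in terms of $h_N$ alone is possible.

We now turn to infinitely long runs. We say that the algorithm converges if
$L(t)\to0$ for every starting time and every initial density. A moving set is
called {\em proper} if $\liminf_t\pi(S_t)[1-\pi(S_t)]>0$. Suppose that
\begin{enumerate}
\item[(i)] for some $k$ and some $\gamma>0$, \eq{slow} holds with
$\gamma_t\ge\gamma$ at every step.
\end{enumerate}
Then the algorithm converges if and only if
\begin{enumerate}
\item[(ii)] every proper moving set has $\sum_tF_t=\infty$.
\end{enumerate}

We begin with sufficiency, and prove a little more: even without (i), the
algorithm converges if $\sum_t\sqrt{\gamma_t}F_t=\infty$ for every proper
moving set. Bounded densities are dense in $L^1(\pi)$, on which $\Gamma_t$ is
a contraction, so it is enough to treat a bounded initial density. By
\eq{pyth}, $M_t$ has a mean square limit $M_\infty$, whose mean is zero. If
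$L(t)$ does not tend to zero, there is an $a>0$ such that $M_\infty>a$ and
$M_\infty<-a$ both have positive probability. Apply \eq{barrier} from the
starting time, with $I=[-a,a]$ and $N=\infty$. The resulting set contains
$\{v_t>a\}$ and excludes $\{v_t<-a\}$, so it is proper. But it has
$\sum_t\sqrt{\gamma_t}F_t<\infty$, a contradiction.

For necessity, suppose that a moving set has finite total flow and that
$\epsilon\le\pi(S_t)\le1-\epsilon$ at late times. Choose a late $s$ with
$\sum_{t>s}F_t<\epsilon^2/2$, and start at time $s$ from $\pi$ conditioned on
$S_s$. The initial density is at most $1/\epsilon$, so the probability of ever
leaving the moving set is less than $\epsilon/2$. Consequently $P(t)$ gives
$S_t$ a weight greater than $1-\epsilon/2$, and $L(t)\ge\epsilon$ for all
$t\ge s$.

Condition (i) cannot simply be dropped. On the circle, choose
$1/\delta_t=\lceil(t+9)^{1/(1+2\alpha)}\rceil$ with $0\le\alpha<1/2$. Then
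$\sum_t\delta_t^2<\infty$, so the mode $j=1$ survives for ever. Yet by
\eq{iso}, every proper moving set has $\sum_t\gamma_t^\alpha F_t=\infty$. The
case $\alpha=0$ is condition (ii), and the other cases show that the exponent
$1/2$ in the sufficient condition is the best possible.

We can also say what happens when (ii) fails. {\em Under condition (i) alone,
the states can be partitioned at each time into $r\le k$ moving sets
$S_t^1,\ldots,S_t^r$, each with finite total flow and positive limiting
weight, such that for every starting time and initial density}
\begin{equation}
P(t)-\sum_{i=1}^rc_i\,\pi(\,\cdot\,|S_t^i)\to0
\label{decomp}
\end{equation}
{\em in total variation. Only the constants $c_i$ depend on the start.}

To prove this, call a partition admissible if each of its moving sets has
finite total flow and positive limiting weight. The partition with one set is
admissible. If an admissible partition had more than $k$ sets, we could choose
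$f=\sum_ia_i\one_{S_{t-1}^i}$ orthogonal to the slow modes of step $t$, with
$\max_i|a_i|=1$. Equations~(\ref{slow}) and (\ref{loss}), with
$g=\sum_ia_i\one_{S_t^i}$, would give
$\gamma\min_i\pi(S_{t-1}^i)\le4\sum_iF_t^i$. This is impossible at late times,
so we may fix an admissible partition with the largest possible $r$, and
$r\le k$.

By the Borel-Cantelli lemma, the equilibrium run eventually stays in a single
one of these moving sets. Let $E_i$ be the event that it is the $i$th. For a
bounded initial density, we claim that $M_\infty$ is almost surely constant on
each $E_i$. If not, there are $a<a'$ such that $M_\infty<a$ and $M_\infty>a'$
both occur with positive probability on $E_i$. Equation~(\ref{barrier}) with
$I=[a,a']$ then supplies a moving set of finite total flow. Its intersection
with $S_t^i$, and the rest of $S_t^i$, both have finite total flow and
positive limiting weight. This contradicts the choice of $r$. Hence
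$M_\infty=\sum_ia_i\one_{E_i}$ for some constants $a_i$, and
$v_t-\sum_ia_i\one_{S_t^i}\to0$ in $L^1(\pi)$. This is \eq{decomp}, with $c_i$
the limit of the weight which $P(t)$ gives to $S_t^i$. Approximation in
$L^1(\pi)$ extends it to unbounded densities.

The proofs of Eqs.~(\ref{main}) and (\ref{decomp}) do not really need a
stationary distribution. They hold word for word if $\pi$ is replaced at time
$t$ by the distribution $\pi_t$ of any reference run, and $\Gamma_t$ is viewed
as a map from $L^2(\pi_{t-1})$ to $L^2(\pi_t)$. They therefore also apply to
schedules in which the temperature changes.

In that form, with $n$ states, $k=n$ and $\gamma=1$, \eq{decomp} is the total
variation version of the decomposition-separation theorem. Our moving sets are
the ``jets'' of that theory~\cite{DS}. The idea of a moving threshold with
finitely many expected crossings is due to Sonin~\cite{Sonin}, who constructed
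one for martingales with a bounded number of values. Here $M_t$ may take a
continuum of values, every one of which may be crossed at every step. The use
of disjointly supported functions, as in \eq{bumps}, comes from Kwok
{\em et al.}~\cite{KLLOT}. They proved that the conductance of a single graph
is $O(k\lambda_2/\sqrt{\lambda_k})$, where $\lambda_j$ are the eigenvalues of
its normalized Laplacian. Equation~(\ref{main}) extends this type of bound to
arbitrary products of transition operators. For one step their dependence on
$k$ is much better than ours, and we do not claim that $C_k$ is optimal. Their
threshold cannot just be chosen afresh at each step, since the cost of moving
it would be uncontrolled. The pointers and \eq{moving} overcome this
difficulty. The dynamic Cheeger inequalities of Ref.~\cite{Froyland} also
involve moving sets, but they concern an auxiliary Laplacian and lose a square
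root.

Finally, consider time averages. For fixed rates and finitely many states they
converge if the algorithm is irreducible, and Ref.~\cite{NY} asked how this
extends to time-dependent rates. Without a further condition it does not. On a
ring of three states, let the steps be alternately a clockwise and an
anticlockwise rotation. Each is irreducible and preserves the uniform
distribution, but one state is never visited.

It is enough, however, that the moves which can be made {\em in both
directions} connect the states. Let $Q_t$ be the distribution of
$(X_{t-1},X_t)$. Let $R_t$ be the minimum of $Q_t$ and its transpose, so that
$R_t(x,y)=\min[Q_t(x,y),Q_t(y,x)]$ for discrete states. Suppose that
$\rho_t>0$ satisfies
\begin{equation}
\tfrac12\int[f(x)-f(y)]^2\,dR_t\ge\rho_t\|f\|^2
\label{twoway}
\end{equation}
for all $f$ of mean zero. With detailed balance and finitely many states, the
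best $\rho_t$ is one minus the second largest eigenvalue. It is positive
exactly when the step is irreducible, whether or not it is periodic. We show
that, for $f$ of mean zero,
\begin{equation}
V\equiv\E\Big[\sum_{t=0}^Nf(X_t)\Big]^2
\le\|f\|^2\Big(1+\sum_{t=1}^N\frac2{\rho_t}\Big).
\label{var}
\end{equation}

For $u$ of mean zero, put $\xi(x,y)=u(x)-(\Gamma_tu)(y)$. The values of
$u+\Gamma_tu$ at $x$ and $y$ differ by $\xi(x,y)-\xi(y,x)$. Since $R_t$ is
symmetric and $R_t\le Q_t$, Eqs.~(\ref{twoway}) and (\ref{loss}) give
\begin{equation}
\rho_t\|u+\Gamma_tu\|^2\le2\!\int\!\xi^2dQ_t=2(\|u\|^2-\|\Gamma_tu\|^2).
\label{pair}
\end{equation}
Now define $u_0=f$ and $u_t=\Gamma_tu_{t-1}+f$, so that $u_t(X_t)$ is the
conditional expectation of $\sum_{s\le t}f(X_s)$ given $X_t$. Expanding the
square gives $V=\sum_{t=0}^N(2\langle f,u_t\rangle-\|f\|^2)$, which can be
rearranged in two ways:
\begin{align*}
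V&=\langle f,u_N\rangle+\sum_{t=1}^N\langle f,u_{t-1}+\Gamma_tu_{t-1}\rangle\\
&=\|u_N\|^2+\sum_{t=1}^N(\|u_{t-1}\|^2-\|\Gamma_tu_{t-1}\|^2).
\end{align*}
Applying \eq{pair} and the Cauchy-Schwarz inequality to the first line, and
then using the second, we find $V\le\|f\|(1+\sum_t2/\rho_t)^{1/2}V^{1/2}$.
This is \eq{var}. The constant 2 is optimal, since for a spin with eigenvalue
$1-\rho$ the ratio $V/(N\|f\|^2)$ tends to $2/\rho-1$. Related variance
estimates for reversible processes can be found in Ref.~\cite{variance}.

It follows that time averages converge to their equilibrium values whenever
$\sum_{t\le N}1/\rho_t=o(N^2)$. The convergence is in mean square for the
equilibrium run, and hence in probability for any initial density. Moreover,
$\langle f,\sum_tv_t\rangle=\E[M_0\sum_tf(X_t)]\le\sqrt{G(0)V}$, so the time
average of $P(t)$ converges to $\pi$ in total variation, first for bounded
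densities and then for all. In particular, irreducibility does suffice for any
schedule drawn from a finite collection of transition matrices which obey
detailed balance with respect to $\pi$.

\begin{thebibliography}{99}
\bibitem{circle} Write $S=S_{t-1}$, $q=\pi(S)$ and $\delta=\delta_t=1/n$. Let
$d(z)$ be the measure of the symmetric difference of $S$ and $S+z$. It is even
and subadditive, so
$2q(1-q)=\int_0^1d(z)\,dz\le n^2\int_0^\delta d(z)\,dz$. Given $X_t$, draw two
independent copies of $X_{t-1}$. The probability that exactly one lies in $S$
is at most $2F_t$. It also equals $\E\,d(Z)$, where the difference $Z$ of the
copies has density at least $1/(4\delta)$ on $[-\delta,\delta]$. Thus
$2F_t\ge(2\delta)^{-1}\int_0^\delta d(z)\,dz\ge\delta q(1-q)$.
\end{thebibliography}

\end{document}
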